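# The spectral clique density theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r\ge3$ we determine the asymptotically minimum number of $r$-cliques in a graph with a given number of edges and a given spectral radius, over the whole range of the parameters. For $r\ge4$ we also solve the problem in which the number of vertices is given instead. Our inequalities have no error terms. For $r\ge4$ the extremal graph is unique and stable: it is complete multipartite, with all parts equal except possibly one smaller part. The main ingredient is a sharp inequality between any three clique counts of a graph. It contains the Razborov–Nikiforov–Reiher clique density theorem as a special case, and we prove it from scratch by a short symmetrization argument.

## 1. Introduction

Let $G$ be a graph with $n$ vertices, $m$ edges and adjacency spectral radius $\lambda$, and let $k_j=k_j(G)$ be its number of $j$-cliques. By theorems of Nikiforov [14] and Wilf [19], $G$ contains $K_r$ as soon as

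$$\lambda^2>2\Big(1-\frac1{r-1}\Big)m\qquad\text{or}\qquad \lambda>\Big(1-\frac1{r-1}\Big)n. \tag{1}$$

Spectral supersaturation, initiated by Bollobás and Nikiforov [3], asks how many copies of $K_r$ a given value of $\lambda$ forces.

With the average degree in place of $\lambda$, the answer is the clique density theorem. It was conjectured by Lovász and Simonovits [12] and proved by Razborov [17] for $r=3$, Nikiforov [15] for $r=4$, and Reiher [18] in general.

For bipartite graphs with the Sidorenko property and at least as many edges as vertices, Li, Lin, Liu and Zhang [11] showed that the average degree can be replaced by $\lambda$. They deduced sharp edge-spectral counts of $K_{t,t}$ and $C_{2t}$. Here we solve the corresponding problem for cliques.

### Previous results

To our knowledge, the best previous bounds for cliques are the following. Above the thresholds (1), they determine the minimum only at the extreme ends of the range.

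- Bollobás and Nikiforov [3] proved $k_3\ge\lambda(\lambda^2-m)/3$ and
$$k_r\ge\Big(\frac\lambda n-1+\frac1{r-1}\Big)\frac{(r-1)(r-2)}r\Big(\frac n{r-1}\Big)^r. \tag{2}$$
- Chen, Li and Tang [6] proved $k_3\ge m(\lambda-\sqrt m)$.
- Fang, Lin and Zhai [7] found the sharp count at the first threshold in (1), for $r\ge4$. When $\lambda^2/m$ exceeds that threshold by a constant, they proved $k_r\ge\delta m^{r/2}$ with an unspecified $\delta>0$.
- Chen and Li [4] converted a small surplus over the first threshold into a proportional number of cliques. In [5] they found the sharp count in terms of $n$ when $\lambda$ exceeds the spectral radius of the Turán graph by at most $\delta n^{-1/2}$.

### New results

For real $t\ge1$ write $t=s+y$ with $s=\lfloor t\rfloor$, and put

$$b_j(t)=\binom sj+y\binom s{j-1},\qquad \Lambda(t)=\frac{s-1+\sqrt{(s-1)^2+4sy}}2 .$$

Thus $b_j$ is the piecewise linear interpolation of the binomial coefficient, and $b_1(t)=t$.

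When $a$ and $ya$ are integers, let $T(a,t)$ be the complete multipartite graph with $s$ parts of size $a$ and one part of size $ya$. It has $a^jb_j(t)$ cliques of order $j$ and spectral radius $a\Lambda(t)$.

**Theorem 1 (spectral clique density theorem).** *Let $r\ge4$ be an integer, and let $a>0$ and $t>r-1$ be real. Suppose that $\lambda\ge a\Lambda(t)$, and that either $m\le a^2b_2(t)$ or $n\le at$. Then*

$$k_r(G)\ge a^rb_r(t).$$

*Equality holds if and only if $a$ and $ya$ are integers and $G$, apart from isolated vertices, is $T(a,t)$.*

The functions $\Lambda(t)^2/b_2(t)$ and $\Lambda(t)/t$ are continuous and strictly increasing for $t\ge2$ (see §3.1). At integers they equal $2(1-1/t)$ and $1-1/t$. Hence, for every graph satisfying either inequality in (1), there is exactly one pair $(a,t)$ for which the corresponding hypotheses hold with equality.

The bound is asymptotically sharp for every $t$. To see this, take a slightly larger $t$, adjust $a$, round the part sizes, and pad with disjoint edges or isolated vertices.

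For example, if $4m/3<\lambda^2\le3m/2$, the theorem reads

$$k_4\ge\tfrac13\lambda a^2(\lambda-2a),\qquad\text{where } a=\tfrac13\Big(\lambda+\sqrt{3m-2\lambda^2}\Big).$$

If $\lambda\ge 3n/4$, it gives the sharp bound $k_4\ge n^4/256$, whereas (2) gives $n^4/648$.

The classical problem has a large family of asymptotically extremal graphs [9, 16]. The spectral problem has only one.

**Theorem 2 (stability).** *Fix $r\ge4$ and $t=s+y>r-1$, and let $a\to\infty$. Suppose that a sequence of graphs $G$ satisfies the hypotheses of Theorem 1 up to factors $1+o(1)$, and that $k_r(G)\le(1+o(1))a^rb_r(t)$. Then, after changing $o(a^2)$ edges and deleting isolated vertices, $G$ becomes complete multipartite, with $s$ parts of size $(1+o(1))a$ and one possibly empty part of size $(y+o(1))a$.*

Theorem 1 is false for $r=3$. For triangles with $m$ given, split graphs are extremal and the proof is elementary (Proposition 9). Triangles with $n$ given are the one case that we do not settle; see §5.

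The main ingredient is a purely combinatorial inequality.

**Theorem 3 (three-clique theorem).** *Let $1\le p<q<r$ be integers, and let $a>0$ and $t>r-1$ be real. If*

$$k_p(G)\le a^pb_p(t)\qquad\text{and}\qquad k_q(G)\ge a^qb_q(t),$$

*then $k_r(G)\ge a^rb_r(t)$.*

The case $(p,q)=(1,2)$ is Reiher's theorem. The case $p=1$ with general $q$ was recently proved by Ma, Wang and Zhu [13] and by Li, Liu and Zhang [10]. We need the new case $p=2$, which places no restriction on the number of vertices. Our proof uses none of these results.

The idea is that the clique counts of $T(a,t)$ move along a straight segment when only the small part varies. We apply Zykov symmetrization in the manner of Bollobás [2], but we do not keep the number of vertices fixed. Instead we keep two clique counts on this segment. That is a single linear constraint, so two nonadjacent vertices leave enough freedom to symmetrize.

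## 2. The three-clique theorem

A *weighted graph* is a finite simple graph with vertex weights $w_v\ge0$. For such a graph put

$$k_j=\sum_{K}\prod_{v\in K}w_v,$$

where $K$ runs over the $j$-cliques. Vertices of weight zero may be deleted. Call a weighted graph *balanced* if it is complete and all its weights are equal.

In Lemmas 4–6, fix an integer $p\ge1$ and write $\pi(G)=(k_p(G),k_{p+1}(G))$.

**Lemma 4 (symmetrization along a segment).** *Let $I\subset\mathbb R^2$ be a closed segment or ray on which the first coordinate is bounded above and the second is bounded below by a positive constant. Let $L$ be an affine function of $k_p,k_{p+1},k_{p+2}$. Suppose that $L(H)\ge0$ for every weighted graph $H$ such that*

1. *$\pi(H)$ is an endpoint of $I$, or*
2. *$H$ is balanced and $\pi(H)\in I$.*

*Then $L(G)\ge0$ for every weighted graph $G$ with $\pi(G)\in I$.*

*Proof.* Let $I$ lie on the line $\alpha k_p+\beta k_{p+1}=\gamma$. Take a counterexample $G$ with as few vertices as possible, say $N$. In every $N$-vertex counterexample all weights are positive, and $\pi$ is not an endpoint of $I$. Moreover, every vertex of $G$ lies in a $p$-clique, since otherwise it could be deleted.

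*Step 1: $G$ is complete.* Suppose that $u$ and $v$ are distinct and nonadjacent, and fix all other weights. No clique contains both vertices, so every $k_j$ is an affine function of $(w_u,w_v)$. Choose a line in the $(w_u,w_v)$-plane, through the current point, on which $\alpha k_p+\beta k_{p+1}$ is constant.

Let $J$ be the set of points of this line with $w_u,w_v\ge0$ and $\pi\in I$. This set is closed and convex. It is bounded because $w_u$ and $w_v$ both have positive coefficients in $k_p$.

The function $L$ is affine on $J$ and negative somewhere, so it is negative at an endpoint of $J$. That point is again an $N$-vertex counterexample. Its weights are therefore positive, and its image under $\pi$ is not an endpoint of $I$. Hence $J$ extends beyond it in both directions, a contradiction.

*Step 2: equalizing the weights.* Let $\Omega$ be the set of weightings of $K_N$ with $\pi\in I$. This set is closed, and we check that it is bounded. Order the weights as $w_1\ge\dots\ge w_N$. On $\Omega$ there are constants $c,C>0$ such that

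$$w_1\cdots w_p\le k_p\le C,\qquad w_1\cdots w_{p+1}\ge k_{p+1}\Big/\binom N{p+1}\ge c .$$

Hence $w_{p+1}\ge c/C$, and so $w_1\le C(C/c)^{p-1}$.

Choose a point of $\Omega$ that minimizes $(L,k_1,k_2)$ lexicographically. It is a counterexample, so by the second hypothesis it has two different weights $w_u,w_v$, both positive. Fix the other weights. Then $\sigma=w_u+w_v$ and $\tau=w_uw_v$ are local coordinates, and every $k_j$ is affine in $(\sigma,\tau)$.

Move $(\sigma,\tau)$ along a line on which $\alpha k_p+\beta k_{p+1}$ is constant. Small moves in either direction stay in $\Omega$. Along this line $(L,k_1,k_2)$ is affine. It is not constant, because $k_1$ and $k_2$ determine $\sigma$ and $\tau$. So it decreases lexicographically in one of the two directions, a contradiction. ∎

We apply this lemma twice, first for integer $t$ and then for all $t$.

**Lemma 5.** *Let $s\ge p+1$ be an integer. If a weighted graph $G$ has $\pi(G)=\big(\binom sp,\binom s{p+1}\big)$, then $k_{p+2}(G)\ge\binom s{p+2}$.*

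*Proof.* Write $\kappa_j=j!\,k_j$. For $0\le\varepsilon\le1$ put

$$h(\varepsilon)=\prod_{i=1}^p(1+i\varepsilon)^{1/p},\qquad X(\varepsilon)=\frac1h,\qquad Y(\varepsilon)=\frac{1-\varepsilon}{h^2}.$$

Consider a balanced graph with $p+N$ vertices of weight $w$, where $N\ge1$. It has

$$\kappa_p=\big(Nw\,h(1/N)\big)^p,\qquad \kappa_{p+1}=Nw\,\kappa_p,\qquad \kappa_{p+2}=N(N-1)w^2\kappa_p .$$

So if $\kappa_p=1$, then $(\kappa_{p+1},\kappa_{p+2})=(X(1/N),Y(1/N))$.

We claim that $Y$ is a convex function of $X$. Put $c_i=i/(1+i\varepsilon)$, and let a bar denote the average over $1\le i\le p$. Then

$$h'/h=\bar c,\qquad -h''/h=\overline{c^2}-\bar c^{\,2}.$$

Since $(i/p)c_p\le c_i\le c_p$, we have $\overline{c^2}\le c_p\bar c\le2\bar c^{\,2}$. Hence $-h''/(h')^2\le1/h$. Now

$$\frac{dY}{dX}=\frac1{h'}+\frac{2(1-\varepsilon)}h,\qquad 
\frac d{d\varepsilon}\frac{dY}{dX}=-\frac{h''}{(h')^2}-\frac2h-\frac{2(1-\varepsilon)h'}{h^2}<0 .$$

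As $X$ also decreases with $\varepsilon$, the claim follows.

Let $Y=\psi(X)$ be the tangent line to this curve at $\varepsilon=1/(s-p)$. Apply Lemma 4 with

$$I=\{\kappa_p=1,\ \kappa_{p+1}\ge X(1)\},\qquad L=\kappa_{p+2}-\psi(\kappa_{p+1}).$$

The first hypothesis holds because $\psi(X(1))\le Y(1)=0$. The second holds by convexity.

Finally, multiply the weights of $G$ and of the unit-weight $K_s$ by the common factor that makes $\kappa_p=1$. The two graphs have the same $\kappa_{p+1}$, and $L(G)\ge0=L(K_s)$. This is the required inequality. ∎

**Lemma 6.** *Let $t\ge p+1$ be real. If a weighted graph $G$ has $k_p\le b_p(t)$ and $k_{p+1}=b_{p+1}(t)$, then $k_{p+2}\ge b_{p+2}(t)$.*

*Proof.* By adding a disjoint, suitably weighted $K_p$, we may assume that $k_p=b_p(t)$.

The function $\rho=b_{p+1}^{1/(p+1)}/b_p^{1/p}$ is strictly increasing on $[p+1,\infty)$. Indeed, for an integer $s\ge j$ and $0<y<1$,

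$$\frac d{dy}\log b_j(s+y)^{1/j}=\frac1{s+1-j(1-y)},$$

and this is larger for $j=p+1$ than for $j=p$.

Let $s=\lfloor t\rfloor$. All the functions $b_j$ are affine on $[s,s+1]$, and $b_p$ is strictly increasing there. Hence

$$I=\{(b_p(x),b_{p+1}(x)):s\le x\le s+1\}$$

is a segment, and there is an affine function $\phi$ with $b_{p+2}(x)=\phi(b_p(x))$ on $[s,s+1]$. Put $L=k_{p+2}-\phi(k_p)$.

By Lemma 5, $L\ge0$ at the endpoints of $I$. Suppose that a balanced graph on $N$ vertices has $\pi=(b_p(x),b_{p+1}(x))\in I$. Then $N\ge p+1$ and $\rho(N)=\rho(x)$. So $x=N$ is an integer, and $\pi$ is an endpoint of $I$. Both hypotheses of Lemma 4 therefore hold, and $L(G)\ge0$. ∎

*Proof of Theorem 3.* For $1\le j\le r$ we have $b_j(t)>0$. Put

$$R_j=\big(k_j(G)/b_j(t)\big)^{1/j}.$$

We claim that $R_{j-1}\le R_j$ implies $R_j\le R_{j+1}$, for $2\le j<r$. This is trivial if $R_j=0$. Otherwise, give every vertex the weight $1/R_j$ and apply Lemma 6 with $j-1$ in place of $p$.

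If $R_p\le R_q$, then $R_{j-1}\le R_j$ for some $j$ with $p<j\le q$. By the claim, the sequence is nondecreasing from there on, so $R_q\le R_r$. In particular, $R_p\le a\le R_q$ implies $R_r\ge a$. ∎

We shall use the following consequence of this proof:

$$R_q\le\max\{R_p,R_r\}\qquad(p\le q\le r). \tag{3}$$

## 3. Proof of Theorem 1

We show that upper bounds on $k_2$, $k_3$ and $k_4$ give a sharp upper bound on $\lambda$. Inequality (3) will supply all three bounds.

### 3.1 Complete multipartite graphs

Consider a complete graph with weights $w_1\ge w_2\ge\dots\ge w_N$. Put

$$v=(\sqrt{w_i})_i,\qquad M=vv^{\mathsf T}-\operatorname{diag}(w_i),\qquad P(z)=\prod_i(1+w_iz)=\sum_jk_jz^j .$$

If a complete multipartite graph has parts of sizes $aw_i$ and adjacency matrix $A$, then $A/a$ and $M$ have the same nonzero eigenvalues. The determinant formula for a rank-one perturbation gives

$$\det(\mathrm{Id}-zM)=P(z)-zP'(z)=1-\sum_{j\ge2}(j-1)k_jz^j . \tag{4}$$

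By interlacing for rank-one perturbations, the two smallest eigenvalues $\theta_1\le\theta_2$ of $M$ satisfy

$$\theta_1\le-w_2\le\theta_2 . \tag{5}$$

Now let $t=s+y\ge2$, and take $s$ weights equal to $1$ and one equal to $y$. Write $P_t(z)=(1+z)^s(1+yz)$, $b_j=b_j(t)$ and $\Lambda=\Lambda(t)$. Then

$$P_t-zP_t'=(1+z)^{s-1}\big(1-(s-1)z-syz^2\big)=(1+z)^{s-1}(1+\nu z)(1-\Lambda z),$$

where $\Lambda=s-1+\nu$ and $\nu\Lambda=sy$. As $y$ increases from $0$ to $1$, so does $\nu$. Let

$$\eta=(\underbrace{1,\dots,1}_{s-1},\nu,0,0,\dots).$$

Newton's identities applied to (4) give

$$\Lambda^2+\sum\eta_i^2=2b_2,\qquad \Lambda^3-\sum\eta_i^3=6b_3,\qquad \Lambda^4+\sum\eta_i^4=2b_2^2+12b_4 . \tag{6}$$

We also have

$$\frac{2b_2}{\Lambda^2}=1+\frac{s-1+\nu^2}{(s-1+\nu)^2},\qquad \frac t\Lambda=\frac s{s-1+\nu}+\frac\nu s .$$

Both expressions have negative derivative in $\nu$ on $[0,1)$. This proves the monotonicity stated after Theorem 1.

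### 3.2 Two lemmas

Let $A$ be the adjacency matrix of a graph $G$. For edges $e=uv$ and $f=xz$ put

$$c(e,f)=A_{ux}A_{vz}+A_{uz}A_{vx}\in\{0,1,2\}.$$

Let $B(G)$ be the number of ordered pairs of edges with $c(e,f)=0$. Two edges in such a pair are necessarily disjoint.

**Lemma 7.** *For every graph $G$,*

$$\operatorname{tr}A^4=2m^2+12k_4-2B(G).$$

*If $B(G)=0$, then $G$ is complete multipartite apart from isolated vertices.*

*Proof.* Classifying closed walks of length four by their first and third edges gives $\operatorname{tr}A^4=2\sum_{e,f}c(e,f)$. We have $c(e,f)=2$ exactly when $e$ and $f$ are disjoint and span a $K_4$. Each $K_4$ contains six such ordered pairs. So $\sum_{e,f} c(e,f)=m^2+6k_4-B(G)$.

If the non-isolated vertices do not induce a complete multipartite graph, then there are an edge $uv$ and a non-isolated vertex $x$ adjacent to neither $u$ nor $v$. Any edge $f$ at $x$ has $c(uv,f)=0$. ∎

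The proof of the next lemma is a single-crossing argument of the kind used by Karlin and Novikoff [8].

**Lemma 8.** *Let $\mu_1\ge\mu_2\ge\dots\ge0$ be a sequence with*

$$\sum\mu_i^2\le\sum\eta_i^2\qquad\text{and}\qquad\sum\mu_i^3\ge\sum\eta_i^3 .$$

*Then $\sum\mu_i^4\ge\sum\eta_i^4$, with equality only if $\mu=\eta$.*

*Proof.* Write $u_+=\max\{u,0\}$. For $x\ge0$ define the continuous function

$$D(x)=\sum_i(\mu_i^2-x^2)_+-\sum_i(\eta_i^2-x^2)_+ .$$

Then $D(0)\le0$, and

$$\int_0^\infty D(x)\,dx=\frac23\sum(\mu_i^3-\eta_i^3)\ge0,\qquad 
\int_0^\infty xD(x)\,dx=\frac14\sum(\mu_i^4-\eta_i^4).$$

We claim that if $D(x_0)>0$, then $D(x)\ge0$ for all $x\ge x_0$. Here $x_0>0$, so the number $\ell$ of indices with $\mu_i>x_0$ is finite. We have

$$\sum_{i\le \ell}(\mu_i^2-x_0^2)>\sum_i(\eta_i^2-x_0^2)_+\ge\sum_{i\le \ell}(\eta_i^2-x_0^2).$$

If $\ell\ge s$, this contradicts $\sum\mu_i^2\le\sum\eta_i^2$. So $\ell\le s-1$.

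Suppose that $x_0\le x\le1$. Between $x_0$ and $x$, the first sum defining $D$ falls by at most $\ell(x^2-x_0^2)$, while the second falls by at least $(s-1)(x^2-x_0^2)$. Thus $D(x)\ge D(x_0)$. For $x\ge1$ the second sum vanishes, so $D(x)\ge0$. This proves the claim.

If $D$ is nowhere positive, then $\int D\ge0$ forces $D\equiv0$. Differentiating shows that $\mu$ and $\eta$ have equally many terms above almost every $x>0$, so $\mu=\eta$.

Otherwise, let $x_*=\inf\{x:D(x)>0\}$. By the claim, $(x-x_*)D(x)$ is nonnegative everywhere, and it is positive on some interval. Hence $\int xD>x_*\int D\ge0$. ∎

### 3.3 Completing the proof

Assume the hypotheses of Theorem 1, and suppose that $k_r(G)\le a^rb_r$. It suffices to show that $G$ is $T(a,t)$ apart from isolated vertices, since that graph has exactly $a^rb_r$ cliques of order $r$.

We have $R_r\le a$, and $R_p\le a$ for $p=1$ or $p=2$. Since $r\ge4$, inequality (3) gives

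$$\hat k_j:=k_j(G)/a^j\le b_j\qquad(j=2,3,4). \tag{7}$$

Put $\hat\lambda=\lambda/a\ge\Lambda$. Let $\mu_1\ge\mu_2\ge\cdots$ be the absolute values of the negative eigenvalues of $A/a$, followed by zeros. From $\operatorname{tr}A^2=2k_2$ and $\operatorname{tr}A^3=6k_3$, together with (6) and (7), we obtain

$$\sum\mu_i^2\le2\hat k_2-\hat\lambda^2\le\sum\eta_i^2,\qquad 
\sum\mu_i^3\ge\hat\lambda^3-6\hat k_3\ge\sum\eta_i^3 . \tag{8}$$

Lemmas 8 and 7 now give

$$\begin{aligned}
2b_2^2+12b_4=\Lambda^4+\sum\eta_i^4&\le\hat\lambda^4+\sum\mu_i^4\le\operatorname{tr}(A/a)^4\\
&=2\hat k_2^2+12\hat k_4-\frac{2B(G)}{a^4}\le2b_2^2+12b_4 .
\end{aligned} \tag{9}$$

So equality holds throughout. Therefore $\hat\lambda=\Lambda$, $\mu=\eta$, all other eigenvalues vanish, and $B(G)=0$.

By Lemma 7, $G$ is complete multipartite apart from isolated vertices. Let its parts have sizes $aw_1\ge aw_2\ge\cdots$, and define $P$ as in §3.1. By (4), $P-zP'=P_t-zP_t'$. Hence $P-P_t$ is a constant multiple of $z$.

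Since $s\ge3$, we have $\theta_1=\theta_2=-1$, so $w_2=1$ by (5). Thus $P$ and $P_t$ both vanish at $z=-1$, and $P=P_t$. The parts of $G$ are therefore those of $T(a,t)$. ∎

## 4. Proof of Theorem 2

We use two standard results.

- **The Hoffman–Wielandt inequality.** The Euclidean distance between the ordered spectra of two real symmetric matrices is at most the Frobenius norm of their difference.
- **The induced removal lemma [1].** Let $\mathcal F$ be a fixed finite family of graphs. If an $N$-vertex graph has $o(N^{|V(F)|})$ induced copies of each $F\in\mathcal F$, then changing $o(N^2)$ edges produces a graph with no induced member of $\mathcal F$.

*Step 1: the spectrum converges.* We keep the notation of §3.3. By (3), $\hat k_j\le b_j+o(1)$ for $j=2,3,4$.

Pass to any subsequence along which $\hat\lambda$ and every $\mu_i$ converge. The sum $\sum\mu_i^2$ is bounded, so $\mu_i=O(i^{-1/2})$ uniformly. The sums of third and fourth powers therefore pass to the limit by dominated convergence. With Fatou's lemma for the squares, the calculation in (8) shows that the limit of $\mu$ satisfies the hypotheses of Lemma 8. So (9) holds in the limit, with equality throughout.

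Every subsequence has a further subsequence of this kind. Hence, along the whole sequence,

$$\hat k_2\to b_2,\quad \hat k_4\to b_4>0,\quad \hat\lambda\to\Lambda,\quad \mu_i\to\eta_i,\quad B(G)=o(a^4).$$

By (6), the squares of the eigenvalues of $A/a$ other than $\hat\lambda,-\mu_1,\dots,-\mu_s$ sum to $o(1)$.

*Step 2: almost all edges lie on $O(a)$ vertices.* We have $m=\Theta(a^2)$ and $k_4\ge\delta m^2$ for some fixed $\delta>0$. Call a vertex *large* if its degree exceeds $4\sqrt m/\delta$. There are at most $\delta\sqrt m/2$ large vertices, and each lies in at most $k_3\le m^{3/2}$ copies of $K_4$. So at least $\delta m^2/2$ copies of $K_4$ contain no large vertex.

An edge lies in at most $m$ copies of $K_4$. Hence at least $\delta m/2$ edges have no large end. Since $B(G)=o(m^2)$, one of these edges, say $uv$, has $c(uv,f)=0$ for only $o(m)$ edges $f$.

Every edge $f$ with $c(uv,f)>0$ lies inside $W=N(u)\cup N(v)$. Thus $W$ spans all but $o(m)$ edges of $G$, and $|W|=\Theta(a)$.

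*Step 3: the part sizes.* Let $\mathcal F$ be the family of four-vertex graphs $F$ with $B(F)>0$. Delete the edges not inside $W$, and apply the induced removal lemma to $G[W]$. After $o(a^2)$ changes in total, we obtain a graph $H$ with $B(H)=0$. By Lemma 7, $H$ is complete multipartite apart from isolated vertices.

Let the parts of $H$ have sizes $aw_1\ge aw_2\ge\cdots$, and define $M$ and $P$ as in §3.1. The total weight $\sigma=\sum w_i$ is bounded, by Step 2.

By Step 1 and the Hoffman–Wielandt inequality,

$$\operatorname{tr}M^j\to\Lambda^j+\sum_i(-\eta_i)^j\qquad\text{for every } j\ge2.$$

For $j=1$ both sides are zero. Likewise $\theta_1,\theta_2\to-1$, so $w_2\to1$ by (5).

By Newton's identities and (4), the coefficient of $z^j$ in $P$ tends to $b_j$ for every $j\ge2$. This coefficient is at most $\sigma^j/j!$. Hence

$$P(z)-P_t(z)-(\sigma-t)z\to0$$

uniformly on compact subsets of $\mathbb C$. Substituting the root $z=-1/w_2$ of $P$ gives $\sigma\to t$. Thus $P\to P_t$ uniformly on compact sets.

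Hurwitz's theorem on zeros now gives $w_1,\dots,w_s\to1$ and $w_{s+1}\to y$, where a missing part has weight $0$. Since $\sigma\to s+y$, the remaining parts contain $o(a)$ vertices. Deleting the $o(a^2)$ edges at these vertices completes the proof. ∎

## 5. Triangles

When $m$ is given, the third moment alone gives the answer. Bounding this moment is a standard method for counting triangles; see, for example, [6]. The resulting inequality is asymptotically sharp over the entire range.

**Proposition 9.** *Every graph satisfies $6k_3\ge\lambda^3-(2m-\lambda^2)^{3/2}$. For each fixed $\gamma\in(1,2)$, the minimum number of triangles in an $m$-edge graph with $\lambda^2\ge\gamma m$ is*

$$\Big(\frac{\gamma^{3/2}-(2-\gamma)^{3/2}}6+o(1)\Big)m^{3/2}.$$

*Proof.* Let $\lambda=\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues. Then

$$6k_3=\sum_i\lambda_i^3\ge\lambda^3-\Big(\sum_{i\ge2}\lambda_i^2\Big)^{3/2}=\lambda^3-(2m-\lambda^2)^{3/2}.$$

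The right-hand side increases with $\lambda$, which gives the lower bound.

For sharpness, take the split graph obtained by joining $K_c$ to $d$ independent vertices. Its nonzero eigenvalues are $-1$, with multiplicity $c-1$, and the two roots $\lambda,-\mu$ of $x^2-(c-1)x-cd$. Thus

$$2m-\lambda^2=\mu^2+c-1,\qquad 6k_3=\lambda^3-\mu^3-(c-1).$$

Since $c,\mu=O(\sqrt m)$, the inequality is tight up to $O(m)$.

Let $c\to\infty$ with $d/c$ tending to a constant in $(0,\infty)$. The limit of $\mu/\lambda$ can be any number in $(0,1)$, so the limit of $\lambda^2/m$ can be any number in $(1,2)$. Choose it slightly larger than $\gamma$, and add $o(m)$ disjoint edges to reach exactly $m$ edges. ∎

Theorem 1 and Proposition 9 together solve the asymptotic edge-spectral problem for all cliques.

The minimum number of triangles for given $n$ and $\lambda$ remains open, and the graphs $T(a,t)$ are not always extremal for it. For example, the join of $K_{n/4}$ with $K_{3n/8,\,3n/8}$ has $\lambda=(\frac34+o(1))n$ and $(\frac{47}{768}+o(1))n^3$ triangles. The graph $T(n/4,4)$ has $\lambda=\frac34n$ and $\frac{48}{768}n^3$ triangles.

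We conjecture that the asymptotic minimum is always attained by joining a clique either to a balanced complete bipartite graph or to an independent set. Numerically, the second construction becomes the better one at about $\lambda=0.9n$.
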